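\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cO}{\mathfrak{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\GL}{\operatorname{GL}}

\title[Skew-linear self-maps and Runge's method]{An elementary proof of the Dynamical Mordell-Lang theorems for skew-linear self-maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a self-map $f(x,y)=(g(x),A(x)y)$ of $\PP^1\times\A^N$ in characteristic $0$, where $g$ is a rational function and $A$ is a matrix of rational functions. Ghioca and Xie proved the Dynamical Mordell-Lang Conjecture for $f$ when $\deg g\ge 2$. They also proved it for curves when $g$ is an automorphism of $\A^1$ and $A$ has polynomial entries. We give short proofs of both theorems in their full generality, using no Diophantine approximation, no heights and no specialization to number fields. A single pigeonhole lemma, which is a form of Runge's method valid over every finitely generated field of characteristic $0$, takes the place of these tools.
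\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}

The ground field $k$ is algebraically closed of characteristic $0$, subvarieties are closed, and \emph{almost all} means all but finitely many. A subset of $\N_0=\{0,1,2,\dots\}$ is \emph{eventually periodic} if it is the union of a finite set and finitely many infinite arithmetic progressions. Finite intersections of such sets are eventually periodic.

For a rational self-map $f$ we write $I(f)$ for its indeterminacy locus, $f^n$ for its $n$-th iterate and $\OO_f(\alpha)$ for the forward orbit of a point $\alpha$. An irreducible subvariety $Y$ is \emph{periodic} if it is the closure of $f^m(Y\setminus I(f^m))$ for some $m\ge1$. A map of the shape $(x,y)\mapsto(g(x),A(x)y)$, with $A$ a square matrix, is called \emph{skew-linear}.

\subsection{The Dynamical Mordell-Lang Conjecture}

The Skolem-Mahler-Lech theorem \cite{Lech} says that the zero set of a linear recurrence sequence with constant coefficients in $k$ is eventually periodic. Ghioca and Tucker \cite{GT} conjectured that the same is true of the \emph{return set} $\{n\colon f^n(\alpha)\in Y\}$, for every endomorphism $f$ of a quasiprojective variety over $k$, every point $\alpha$ and every subvariety $Y$. This is known for \'etale maps \cite{Bell,BGT} and for endomorphisms of $\A^2$ \cite{Xie17}. The book \cite{book} surveys the subject, and \cite{BZ,XYZ} contain more recent cases.

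\subsection{The results}

We give new proofs of the following two theorems of Ghioca and Xie \cite[Theorems~1.1 and~1.2]{GX}.

\begin{thm}\label{thm:linear}
Suppose that $g$ is an automorphism of $\A^1_k$ and $A\in M_{N\times N}(k[x])$, and let $f(x,y)=(g(x),A(x)y)$ act on $\A^1_k\times\A^N_k$. Then every irreducible curve which contains infinitely many points of an orbit of $f$ is periodic.
\end{thm}

\begin{thm}\label{thm:nonlinear}
Suppose that $g\in k(x)$ has degree at least $2$ and $A\in M_{N\times N}(k(x))$, and let $f(x,y)=(g(x),A(x)y)$ act rationally on $\PP^1_k\times\A^N_k$. Let $\alpha$ be a point whose orbit avoids $I(f)$. Then the return set of $\alpha$ to any subvariety $Y$ is eventually periodic. If $Y$ is irreducible of positive dimension and $\OO_f(\alpha)\cap Y$ is Zariski dense in $Y$, then $Y$ is periodic.
\end{thm}

In \cite{GX} the two theorems are proved by different methods. The proof of Theorem~\ref{thm:linear} uses Siegel's theorem over finitely generated rings \cite{Lang}, the conjecture for birational morphisms of the plane \cite{Xie14} and for \'etale maps, and an auxiliary dynamical system on a Grassmannian. For Theorem~\ref{thm:nonlinear}, the difficulty is to find a prime modulo which the orbit eventually avoids the bad fibers. Ghioca and Xie specialize to a number field by means of the theorems of Baker \cite{Baker} and Call-Silverman \cite{CS} on canonical heights. They then apply \cite[Lemma~4.1]{BGKT}, which rests on Silverman's theorem on integral points in orbits \cite{Sil}, and lift the prime back. The closest later work is that of Bell and Zhong \cite{BZ} on the $p$-adic interpolation of orbits in $\PP^1$. They find suitable primes without specializing, but they need the finiteness theorem for unit equations in finitely generated groups. Thus all these arguments depend on Diophantine approximation.

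Here both theorems are derived from Lemma~\ref{lem:runge}, which says that a curve with \emph{sufficiently many} points at infinity has finitely many integral points. By Siegel's theorem three points suffice. We do not need this, because iteration supplies as many points at infinity as we wish, and the weaker statement follows from the pigeonhole principle. Beyond textbook algebra and the Riemann-Roch theorem for curves, we quote only Strassmann's theorem and, when the orbit on the base is finite, the Skolem-Mahler-Lech theorem.

Several ideas are borrowed. Over number fields, Lemma~\ref{lem:runge} is Runge's method \cite{Runge} in its modern form \cite{Bombieri,Levin}. Corvaja, Sookdeo, Tucker and Zannier \cite{CSTZ} iterate a rational function over a number field in order to make that method applicable. Pulling back the curve in Theorem~\ref{thm:linear}, and sending the orbit onto a good cycle modulo a prime in Theorem~\ref{thm:nonlinear}, are the strategies of \cite{GX}; for the second see also \cite{BGKT}. Lemma~\ref{lem:embed} is a variant of Lech's embedding \cite{Lech}. Lemma~\ref{lem:arc} is the $p$-adic arc lemma of \cite{Bell,BGT}, for which we reproduce Poonen's proof \cite{Poonen}. What we add is a direct proof of Lemma~\ref{lem:runge} in any transcendence degree, and the short deductions of both theorems from it.

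\subsection{Further applications}

Applied to a companion matrix, Theorem~\ref{thm:nonlinear} shows that a sequence satisfying
\[
a_{n+N}=\sum_{i=0}^{N-1}b_i(g^n(x_0))\,a_{n+i},\qquad b_i\in k(x),\quad \deg g\ge2,
\]
has an eventually periodic zero set. From this, Wibmer constructs Picard-Vessiot extensions inside the ring of sequences in the appendix to \cite{GX}. These applications are therefore also independent of Diophantine approximation.

\section{Common ingredients}

\subsection{Two arithmetic lemmas}

Let $M\ge1$ be an integer, let $t_1,\dots,t_d\in k$ be algebraically independent over $\Q$ (possibly $d=0$), and put
\[
R_0=\Z[1/M][t_1,\dots,t_d],\qquad K_0=\Q(t_1,\dots,t_d).
\]
We call the integral closure $R$ of $R_0$ in a finite extension $K\subset k$ of $K_0$ an \emph{admissible ring}. The letters $M,R_0,K_0,K$ always refer to the admissible ring at hand. Every finite subset of $k$ lies in an admissible ring: apply Noether normalization to the $\Q$-algebra it generates, and let $M$ be a common denominator for the resulting integral equations.

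\begin{lem}\label{lem:runge}
Let $R$ be admissible, let $\omega$ be the number of primes dividing $M$, and put $r=(\omega+2)[K:K_0]+1$. Let $X$ be a smooth, projective, geometrically irreducible curve over $K$, and let $\psi_1,\dots,\psi_r\in K(X)$ be nonconstant functions, no two of which have a common pole. Then only finitely many $\xi\in X(K)$ satisfy $\psi_i(\xi)\in R$ for all $i$.
\end{lem}

\begin{proof}
Suppose that $\xi_1,\xi_2,\dots$ are distinct such points. We pass to subsequences freely. For each $i$ the values $\psi_i(\xi_n)$ form an infinite set, and hence so do their characteristic polynomials over $K_0$. So we may assume that one coefficient $c_{i,n}\in R_0$ of these polynomials takes pairwise distinct values as $n$ varies.

We first find $\omega+2$ absolute values on $K_0$ such that each of the $r$ sequences $(c_{i,n})_n$ tends to infinity for one of them. Start with the absolute value given on polynomials by $2^{\deg c}$, and the $p$-adic Gauss norms for $p\mid M$. If $(c_{i,n})_n$ is unbounded for one of these, we may assume that it tends to infinity. If not, it has bounded degree and bounded denominators, so it consists of distinct vectors of a lattice in a finite-dimensional subspace of $\R[t_1,\dots,t_d]$. For a norm on that subspace we then have $\|c_{i,n}\|\to\infty$, and we may assume that $c_{i,n}/\|c_{i,n}\|$ converges to a nonzero real polynomial. Choose $\tau\in\R^d$, with coordinates algebraically independent over $\Q$, at which none of these finitely many limits vanishes. The absolute value $c\mapsto|c(\tau)|$ then works for all the remaining $i$.

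Extend each of these absolute values $|\cdot|_v$ to $\overline{K_0}$. Composing with the $K_0$-embeddings $\sigma\colon K\to\overline{K_0}$ gives at most $r-1$ absolute values $|\sigma(\cdot)|_v$ on $K$. Up to sign, $c_{i,n}$ is an elementary symmetric function of the conjugates $\sigma(\psi_i(\xi_n))$. So we may assume that each sequence $(\psi_i(\xi_n))_n$ tends to infinity for one of these absolute values on $K$. Two of the sequences, with indices $i\ne j$, do so for the same one.

The image of $(1/\psi_i,1/\psi_j)\colon X\to\PP^1\times\PP^1$ is closed and misses $(0,0)$. Hence some polynomial $\Phi$ over $K$ satisfies $\Phi(1/\psi_i,1/\psi_j)=0$ and $\Phi(0,0)\neq0$. Evaluating at $\xi_n$ and letting $n\to\infty$ gives a contradiction.
\end{proof}

Below, $L$ denotes a finite extension of some $\Q_p$, and $\cO$ its ring of integers.

\begin{lem}\label{lem:embed}
Let $R$ be admissible and let $u\in K\setminus R$. Then $K$ embeds in some $L$ in such a way that $R\subset\cO$ and $|u|>1$.
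\end{lem}

\begin{proof}
The minimal polynomial of $u$ over $K_0$ has a coefficient $a/b\notin R_0$, with $a,b$ coprime in the factorial ring $R_0$. Let $\varpi$ be a prime factor of $b$. The ring $(R_0/\varpi)[1/a]$ is nonzero and finitely generated, so it has a finite field as a quotient. This gives a homomorphism $R_0\to\overline{\F}_p$, with $p\nmid M$, which kills $b$ but not $a$. Residue classes in $\overline{\Z}_p$ are uncountable, so the images of the $t_i$ have lifts which are algebraically independent over $\Q$. These lifts embed $K_0$ in $\overline{\Q}_p$, with $R_0\subset\overline{\Z}_p$ and $|a/b|>1$. The minimal polynomial of $u$ therefore has a root of absolute value greater than $1$. Send $u$ to this root and extend the embedding to $K$. Then $R\subset\overline{\Z}_p$ by integrality, and the finitely generated field $K$ lands in a finite extension of $\Q_p$.
\end{proof}

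\subsection{The \texorpdfstring{$p$}{p}-adic arc lemma}

\begin{lem}\label{lem:arc}
Let $F=(F_1/H,\dots,F_e/H)$, where the $F_i$ and $H$ are polynomials in $e$ variables over $\cO$. Suppose that $z_n\in\cO^e$ and $z_{n+1}=F(z_n)$ for all $n\ge0$, and that all $H(z_n)$ and all Jacobian determinants $\det DF(z_n)$ are units. Then $\{n\colon h(z_n)=0\}$ is eventually periodic for every polynomial $h$ over $L$.
\end{lem}

\begin{proof}
We may assume that $h$ has coefficients in $\cO$. Put $q=p^2$, and let $\sT$ be the ring of power series over $\cO$ in $u=(u_1,\dots,u_e)$ whose coefficients tend to $0$. Choose $a\ge0$ and $m\ge1$ with $z_{a+m}\equiv z_a\pmod{q^2}$. Every iterate of $F$ has integral Taylor coefficients at $z_a$, so
\[
G(u):=\frac{F^m(z_a+qu)-z_a}{q}\in\sT^e,\qquad G(u)\equiv DF^m(z_a)\,u\pmod q.
\]
The matrix $DF^m(z_a)\in\GL_e(\cO)$ has finite order modulo $q$. Replacing $m$ by a multiple, and so $G$ by an iterate, we get $G(u)\equiv u\pmod q$. The operator $\Delta\theta=\theta\circ G-\theta$ now maps $\sT$ into $q\sT$. Since $q^i/i!\to0$, for each $\theta\in\sT$ the expression
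\[
\theta(G^n(0))=\sum_{i\ge0}\binom ni(\Delta^i\theta)(0)
\]
is a power series in $n$ whose coefficients tend to $0$. Strassmann's theorem says that such a series is zero or has finitely many zeros in $\Z_p$. We apply this to $\theta(u)=h(F^j(z_a+qu))$ for $0\le j<m$, for which $\theta(G^n(0))=h(z_{a+j+mn})$.
\end{proof}

\subsection{Reductions}\label{subsec:red}

In either theorem, write the orbit as $z_n=(x_n,y_n)$. As $I(f)$ is the union of the fibers over the poles of $A$, we have
\begin{equation}\label{eq:rec}
x_{n+1}=g(x_n),\qquad y_{n+1}=A(x_n)y_n.
\end{equation}
It suffices to prove that the return set is eventually periodic. Indeed, suppose that it is, and that the orbit meets an irreducible $Y$ of positive dimension in a dense set. Then some set $\{z_{a+mn}\colon n\ge0\}\subset Y$ with $m\ge1$ is dense in $Y$. It stays dense when $z_a$ is removed, so $f^m(Y)=Y$.

If $x_0$ is preperiodic, with eventual period $m$, then for each large $a$ we have $z_{a+mn}=(x_a,B^ny_a)$ for a constant matrix $B$ depending on $a$. Any polynomial in the coordinates of $B^ny_a$ is a linear recurrence sequence, and the Skolem-Mahler-Lech theorem applies.

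Otherwise the $x_n$ are pairwise distinct, and we may assume that they lie in $k$. Call the sequence $(z_n)$ \emph{tame} if $\{n\colon h(z_n)=0\}$ is eventually periodic for every $h\in k[x,y]$. Discarding finitely many terms does not affect this property. Since the $x_n$ are distinct, we may equally allow $h\in k(x)[y]$. In particular, tameness does not depend on the choice of a coordinate on $\PP^1$. Both theorems are now reduced to the following statement.

\begin{pro}\label{pro:main}
Let $z_n=(x_n,y_n)\in k\times k^N$ satisfy \eqref{eq:rec}, with the $x_n$ pairwise distinct. Then $(z_n)$ is tame in each of the following cases:
\begin{itemize}
\item[(a)] $g$ is an automorphism of $\A^1$, the entries of $A$ are polynomials, and some irreducible curve contains infinitely many $z_n$;
\item[(b)] $\deg g\ge2$.
\end{itemize}
\end{pro}

We argue by induction on $N$, the case $N=0$ being clear. Suppose that a nonzero row vector $\ell\in k[x]^N$ satisfies
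\begin{equation}\label{eq:deg}
\ell(x_n)\,y_{n+1}=0\quad\text{for almost all }n.
\end{equation}
We may take its entries coprime. As $k[x]$ is a principal ideal domain, $\ell$ is then the last row of some $T\in\GL_N(k[x])$. For large $n$ write $T(x_n)y_{n+1}=(w_n,0)$ with $w_n\in k^{N-1}$. Then $w_{n+1}=B(x_n)w_n$, where $B$ is the upper left block of size $N-1$ in $T(g(x))A(g(x))T(x)^{-1}$. The sequence $(x_n,w_n)$ falls under the same case as $(z_n)$: in case (a), $B$ is polynomial and $(x_n,w_n)$ is the image of $z_{n+1}$ under a fixed morphism. So it is tame by induction, and hence so is $z_{n+1}=\bigl(g(x_n),T(x_n)^{-1}(w_n,0)\bigr)$.

\medskip
{\bf For the rest of the paper we assume that no nonzero $\ell$ satisfies \eqref{eq:deg}.}
\medskip

In particular $\det A\neq0$, because $\ell A=0$ implies \eqref{eq:deg}. We fix $h\in k[x,y]$, and must show that $\{n\colon h(z_n)=0\}$ is eventually periodic. Note that $f(x,y)=(g(x),A(x)y)$ has Jacobian determinant
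\[
\delta(x):=g'(x)\det A(x).
\]

\section{Proof of Theorem~\ref{thm:linear}}

We treat case (a) of Proposition~\ref{pro:main}. Let $\Omega\subset k\times k^N$ be the set of points which have a preimage under every iterate of $f$. Its fiber over $b\in k$ is the linear subspace
\[
\Omega_b=\bigcap_{j\ge1}\operatorname{im}A_j(b),\qquad\text{where } A_j(x)=A(g^{-1}(x))\cdots A(g^{-j}(x)).
\]

\begin{lem}\label{lem:omega}
If an irreducible curve $C$ contains infinitely many $z_n$, then almost all points of $C$ lie in $\Omega$.
\end{lem}

\begin{proof}
Choose an admissible ring $R$ over which $f$, $z_0$ and $C$ are defined, so that all $z_n$ lie in $R^{N+1}$. Let $X$ be the smooth projective model of $C$ over $K$, identified with $C$ away from finite sets. Since $x$ is nonconstant on $C$, each map $f^{-j}(x,y)=(g^{-j}(x),A_j(x)^{-1}y)$ restricts to a rational map on $X$. For fixed $j$ we have $f^{-j}(z_n)=z_{n-j}$ for almost all $n$. So every coordinate $\phi\in K(X)$ of $f^{-j}|_X$ satisfies
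\begin{equation}\label{eq:int}
\phi(z_n)\in R\quad\text{for almost all }n\text{ with }z_n\in C.
\end{equation}

Let $Q$ be a closed point of $X$ which is a pole of such a $\phi$, for some $j$. By Riemann-Roch there is a nonconstant $\psi_Q\in K(X)$ whose only pole is $Q$. It is regular wherever $\phi$ is, so it is integral over $K[\phi]$. After multiplying it by a nonzero element of $R$, we may assume that it is integral over $R[\phi]$. Since $R$ is integrally closed in $K$, the function $\psi_Q$ also satisfies \eqref{eq:int}. By Lemma~\ref{lem:runge} there are fewer than $r$ such points $Q$ in total.

Thus, outside one finite subset of $C$, all the maps $f^{-j}|_X$ are regular. At any remaining point $z$ we have $z=f^j\bigl(f^{-j}|_X(z)\bigr)$ for every $j$.
\end{proof}

\begin{lem}\label{lem:roots}
Every root of $\det A$ has a finite orbit under $g$.
\end{lem}

\begin{proof}
Let $C$ be the curve in (a), and let $C_i$ be the closure of $f^i(C)$ for $i\ge0$. Each $C_i$ is an irreducible curve containing infinitely many $z_n$, and together they contain almost all $z_n$. Let $W_m\subset k(x)^N$ be the space of rows $\ell$ such that $\ell(x)y$ vanishes identically on $C_0,\dots,C_m$. If $\ell\in k[x]^N$ lies in every $W_m$, then $\ell\circ g$ satisfies \eqref{eq:deg}, so $\ell=0$. As the spaces $W_m$ decrease, $W_m=0$ for some $m$.

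Put $Z=C_0\cup\dots\cup C_m$. The geometric generic fiber of $Z\to\A^1$ is a Galois-stable subset of $\overline{k(x)}^N$. Its annihilator is therefore defined over $k(x)$, and is zero because $W_m=0$. So this fiber contains $N$ vectors with nonzero determinant. Specializing them, we see that the fiber $Z_b$ spans $k^N$ for almost all $b\in k$. By Lemma~\ref{lem:omega}, $Z_b\subset\Omega_b$ for almost all $b$. Hence $\Omega_b=k^N$ for almost all $b$.

If $\det A(s)=0$, then $A_j(g^j(s))$ is singular, and so $\Omega_{g^j(s)}\neq k^N$, for every $j\ge1$. Thus the points $g^j(s)$ form a finite set.
\end{proof}

Write $g(x)=\lambda x+\mu$. It has infinite order, so a point of $k$ with finite orbit must be its unique fixed point $s$, and then $x_n-s=\lambda^n(x_0-s)\ne0$. By Lemma~\ref{lem:roots}, $\det A$ is a nonzero constant or a nonzero constant times a power of $x-s$. In both cases
\[
\delta(x_n)=\lambda^{n\deg\det A}\,\delta(x_0)\neq0.
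\]
Choose an admissible ring containing the coefficients of $f$ and $h$, the coordinates of $z_0$, and the inverses of $\lambda$ and $\delta(x_0)$. Lemma~\ref{lem:embed}, with $u=1/p$ for a prime $p\nmid M$, embeds it in some $\cO$. All $z_n$ are then integral and all $\delta(x_n)$ are units, so Lemma~\ref{lem:arc} applies to $f$ with $H=1$. This proves case (a), and with it Theorem~\ref{thm:linear}.\qed

\section{Proof of Theorem~\ref{thm:nonlinear}}

We treat case (b) of Proposition~\ref{pro:main}. From the standing assumption we use only that $\det A\ne0$.

\subsection{The choice of a coordinate}\label{subsec:coord}

We recall why $g$ has infinitely many cycles. For almost all primes $\nu$, each fixed point of $g$ has the same multiplicity as a fixed point of $g^\nu$. Indeed, a multiplier $\lambda\ne1$ has $\lambda^\nu\neq1$ for almost all primes $\nu$, and the $\nu$-th iterate of a germ $w+cw^i+\cdots$ with $i\ge2$ is $w+\nu cw^i+\cdots$. Counted with multiplicity, $g^\nu$ has $(\deg g)^\nu+1>\deg g+1$ fixed points, so one of them has exact period $\nu$.

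We can therefore choose a cycle $\Gamma\subset\PP^1(k)$ which contains no critical point of $g$, no pole of $A$ and no zero of $\det A$. Let $\gamma\in\Gamma$. Its only periodic preimage is its predecessor in $\Gamma$, which is not critical. As $\deg g\ge2$, the point $\gamma$ has another preimage. We move that preimage to $\infty$ by a change of coordinate, and discard finitely many terms so that all $x_n$ lie in $k$ again.

\medskip
{\bf Thus $\infty$ is not periodic, and $g(\infty)=\gamma\in\Gamma\subset k$.}

\subsection{The choice of a prime}

Write $g=\gamma+U/V$, where $U,V\in k[x]$, $V$ is monic and $\deg U<\deg V$. Let $H\in k[x]$ be the least common denominator of $g$ and the entries of $A$. Both $H$ and $\delta$ take finite nonzero values on $\Gamma$. Choose an admissible ring $R$ which contains the coefficients of $U$, $V$, $H$, $Hg$, $HA$ and $h$, the coordinates of $z_0$, and the elements
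\[
\gamma',\quad 1/H(\gamma'),\quad 1/\delta(\gamma')\qquad(\gamma'\in\Gamma).
\]
Then $g$, $\delta$ and the entries of $A$ lie in $R[x,1/H]$, and all $z_n$ lie in $K^{N+1}$.

No two of the functions $g,g^2,g^3,\dots$ have a common pole, since $g^i(\xi)=g^j(\xi)=\infty$ with $i<j$ would give $g^{j-i}(\infty)=\infty$. If all $x_n$ were in $R$, then $g^i(x_n)=x_{n+i}$ would be in $R$ for all $i$ and $n$. This contradicts Lemma~\ref{lem:runge} for $X=\PP^1$ and $\psi_i=g^i$. Hence $x_a\notin R$ for some $a$, and Lemma~\ref{lem:embed} gives an embedding $K\subset L$ with
\[
R\subset\cO\qquad\text{and}\qquad|x_a|>1.
\]

Now $|U(x_a)|<|V(x_a)|$, so $x_{a+1}$ is congruent to $\gamma$ modulo the maximal ideal of $\cO$. Since $H$ takes unit values on $\Gamma$, induction gives $x_{a+1+j}\equiv g^j(\gamma)$ for all $j\ge0$. So for every $n>a$, the point $x_n$ and the matrix $A(x_n)$ are integral, and $H(x_n)$ and $\delta(x_n)$ are units.

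Finally, choose $c\ge0$ with $p^cy_{a+1}\in\cO^N$. By linearity, the points $(x_n,p^cy_n)$ for $n>a$ form an orbit of $f$ inside $\cO^{N+1}$. Lemma~\ref{lem:arc}, applied to this orbit and to the polynomial $h(x,p^{-c}y)$, shows that $\{n\colon h(z_n)=0\}$ is eventually periodic. This proves case (b), and with it Theorem~\ref{thm:nonlinear}.\qed

\begin{rem}
The hypothesis $\deg g\ge2$ enters only in Subsection~\ref{subsec:coord}, where it provides a nonperiodic point that maps into a good cycle. An automorphism has no such point. So, like \cite{GX}, this paper does not treat subvarieties of dimension greater than $1$ in the setting of Theorem~\ref{thm:linear}.
\end{rem}

\end{document}
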